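\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The obstacle problem\\ for non-divergence parabolic equations\\ with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the obstacle problem for a quasilinear parabolic equation whose coefficients and right-hand side are only measurable in $t$. We show that the regularity theory of Caffarelli and Kinderlehrer--Nirenberg remains valid in the space variables. Near a point where the contact set is thick and the solution does not degenerate, the free boundary is a graph. This graph is H\"older continuous in $t$ with the sharp exponent $\frac12$, and it is analytic in space if the data are analytic in all arguments except $t$. The main tool is a Liouville theorem for the Dirichlet problem in a half-space with irregularly moving boundary.
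\end{abstract}

\section{Introduction}

Let a function $u\ge0$ satisfy, in an open set $G\subset\R^{n+1}$, the equation
\begin{equation}\label{eq}
\partial_tu-a_{ij}(x;t;u;Du)D_iD_ju=-f(x;t;u;Du)\,\chi_{\{u>0\}}.
\end{equation}
We take $u\in W^{2,1}_{p,\loc}(G)$, where $p>n+2$ is fixed throughout. The functions $a_{ij}=a_{ji}$ and $f$ are measurable in $t$ and satisfy
\begin{equation}\label{ell}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2,\quad\xi\in\R^n;\qquad \nu\le f\le\nu^{-1}
\end{equation}
with a constant $\nu>0$. On their dependence on the other arguments $(x,z,\mathfrak p)$ we impose one of the following conditions, uniformly in $t$:
\begin{description}
\item[$(H_k)$] their derivatives up to the order $k\ge1$ are bounded, and are continuous in $(x,z,\mathfrak p)$ for each $t$;
\item[$(H_\omega)$] their derivatives of every order $j$ are bounded by $C^{j+1}j!$.
\end{description}
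Condition $(H_1)$ is always assumed. Our results concern small neighborhoods of the free boundary, so only small values of $z$ and $\mathfrak p$ matter. Hence (\ref{eq}) covers, after subtraction of the obstacle, equations with lower-order terms and obstacles which are strict supersolutions, smooth in $x$ and only Lipschitz in $t$. A typical example is optimal stopping of a diffusion whose parameters jump in time.

For linear equations in a given domain, Krylov \cite{Kr1,Kr2} showed that the coercive estimates require no regularity of the coefficients in $t$. Kozlov and Nazarov obtained the weighted estimates for the Dirichlet problem in a half-space \cite{KN1} and in a wedge \cite{KN2}, and applied them to quasilinear equations. In a wedge the time dependence cannot be removed by a change of variables, and the results of \cite{KN2} are expressed through implicitly defined critical exponents. We ask whether regularity in $t$ can still be dispensed with when the domain is itself unknown. In particular, can rough time dependence make the free boundary develop edges or conical points?

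For the heat operator, regularity of the free boundary at density points of the contact set was proved by Caffarelli \cite{C}; see \cite{CPS} for solutions which are not monotone in $t$. Smoothness and spatial analyticity are due to Kinderlehrer and Nirenberg \cite{KiN1,KiN2}. Lindgren and Monneau \cite{LM} obtained $C^1$ regularity in the parabolic sense for $f$ Dini continuous in $(x;t)$ in the mean; see also \cite{ALS}. Proofs based on boundary Harnack inequalities in smooth or sufficiently flat domains are given in \cite{Ku,TL}, and fully nonlinear equations are treated in \cite{AK}. This theory uses continuity of the data in $t$, due to which the blow-up at a regular point is a stationary half-space solution. We know of no earlier theorem of this kind for data which are only measurable in $t$.

To state the result we put
$$\Omega=\{u>0\},\qquad\Gamma=G\cap\partial\Omega,\qquad\Lambda(t)=\{x:\ u(x;t)=0\}.$$
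The width of a set in $\R^n$ is the least distance between two parallel hyperplanes enclosing it. We call a point $(x_0;t_0)\in\Gamma$ {\it regular} if
\begin{equation}\label{reg}
\limsup_{r\to0}\ \min\Big\{\frac{{\rm width}(\Lambda(t_0)\cap B_r(x_0))}r,\ \frac1{r^2}\sup_{B_r(x_0)}u(\cdot\,;t_0)\Big\}>0.
\end{equation}
Lipschitz and H\"older continuity in $(x;t)$ always refer to the parabolic distance $|x-y|+|t-s|^{1/2}$. Thus a Lipschitz function is H\"older continuous in $t$ with the exponent $\frac12$.

\begin{thm}\label{main}
The derivatives $D^2u$ and $\partial_tu$ are locally bounded. In a neighborhood of any regular point, after a rotation of the coordinates $x=(x',x_n)$,
\begin{equation}\label{graph}
\Omega=\{x_n>g(x';t)\},\qquad C^{-1}(x_n-g)_+^2\le u\le C(x_n-g)_+^2,
\end{equation}
where $g$ has the following properties.

{\bf 1}. Under $(H_k)$, the derivatives $D^\alpha_{x'}g$ are Lipschitz for $|\alpha|<k$. For $|\alpha|=k$ they are H\"older continuous with any exponent less than $1$.

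{\bf 2}. Under $(H_\omega)$, the function $g$ is analytic in $x'$ uniformly in $t$. Moreover, for all $\alpha$,
\begin{equation}\label{anal}
|D_{x'}^\alpha g(x';t)|+\frac{|D_{x'}^\alpha g(x';t)-D_{x'}^\alpha g(x';s)|}{|t-s|^{1/2}}\le C^{|\alpha|+1}\alpha!\,.
\end{equation}
\end{thm}

Since (\ref{graph}) with a Lipschitz $g$ implies (\ref{reg}), condition (\ref{reg}) is necessary for the conclusion, and the regular points form a relatively open subset of $\Gamma$. The exponent $\frac12$ in (\ref{anal}) cannot be increased, even for the heat operator (Theorem \ref{sharp}). The second entry in (\ref{reg}) excludes solutions such as $u=(-t)_+$. It can be dropped if $\partial_tu\ge0$. In general, for almost every $t$, positive lower density of the contact set suffices outside a set of dimension at most $n-2$ (Theorem \ref{density}). The structure of the remaining points of $\Gamma$ is not studied here.

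Theorem \ref{main} is not a perturbation of the classical case. Equation (\ref{eq}) cannot be differentiated in $t$, its blow-ups again have measurable coefficients, and $\Gamma$ need not become flat under parabolic dilations. We show that the blow-ups near a regular point live in moving half-spaces $\{\xi>\gamma(t)\}$ with $\gamma\in C^{1/2}$. The boundary Harnack principle in such domains gives only a small H\"older exponent, which is not enough to differentiate the problem repeatedly. In the language of \cite{KN2}, the critical exponent of our moving half-line equals $1$, and we need to know that there is no further exponent up to and including $2$. We prove this using the log-concavity of the positive solution and the Darboux transformation.

The plan is as follows. In Section \ref{S2} we obtain (\ref{graph}) with a Lipschitz $g$. Section \ref{S3} contains the Liouville theorem and the resulting boundary estimate. The statements {\bf 1} and {\bf 2} of Theorem \ref{main} are proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} deals with density criteria and sharpness. The known linear estimates which we use, and two auxiliary lemmas, are placed in the Appendix.\medskip

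We write $X=(x;t)$, $Y=(y;t)$, and
$$Q_R(X_0)=B_R(x_0)\times(t_0-R^2,t_0],\qquad Q_R=Q_R(0).$$
The parabolic boundary of a cylinder $Q$ is $\partial'Q$, and $D'=(D_1,\dots,D_{n-1})$. We sum over repeated indices. By $\cL$ we denote the linear operator $\partial_t-a_{ij}D_iD_j$, with $u$ and $Du$ substituted into the coefficients. For a measurable matrix $A(t)$ satisfying (\ref{ell}) we put $\cL_A=\partial_t-A_{ij}(t)D_iD_j$. Differential inequalities are understood almost everywhere, for functions of class $W^{2,1}_{p,\loc}$ on the set in question. The letters $C$ and $c$ stand for positive constants.

\section{Regular points}\label{S2}

\subsection{Estimates of the solution}

We use repeatedly the following form of Caffarelli's non-degeneracy argument \cite{C}. It holds both for $\cL$ and for $\cL_A$. Put $\theta=(1+2n/\nu)^{-1}$.

\begin{lem}\label{mp}
Let $v$ be continuous in $\overline{Q_\rho(X_0)}$, and let $\cL v\le-\eta<0$ on the set $\{v>0\}$. If $v(X_0)>0$, then $\max_{\partial'Q_\rho(X_0)}v>\theta\eta\rho^2$.
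\end{lem}

\begin{proof}
The function $v-\theta\eta(|x-x_0|^2+t_0-t)$ is a subsolution on $\{v>0\}$. It is positive at $X_0$ and non-positive where $v=0$. Hence it is positive at some point of $\partial'Q_\rho(X_0)$.
\end{proof}

Taking $v=u$ and passing to the limit in $X_0$, we get
\begin{equation}\label{nondeg}
\sup_{Q_\rho(X_0)}u\ge\theta\nu\rho^2\qquad\mbox{for}\quad X_0\in\overline\Omega,\quad \overline{Q_\rho(X_0)}\subset G.
\end{equation}

\begin{lem}\label{C11}
The derivatives $D^2u$ and $\partial_tu$ are locally bounded in $G$.
\end{lem}

\begin{proof}
Since $p>n+2$, the coefficients of $\cL$ and the function $f(x;t;u;Du)$ are locally H\"older continuous in $x$, uniformly in $t$. Fix a compact subset of $G$ and a small $\rho_0$. We claim that for the points $X\in\Omega$ of this subset
\begin{equation}\label{growth}
\sup_{Q_\rho(X)}u\le C\rho^2\qquad\mbox{if}\quad \sqrt{u(X)}\le\rho\le\rho_0.
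\end{equation}
Otherwise there are points $X_j$ for which the maximum $S_j$ of $\rho^{-2}\sup_{Q_\rho(X_j)}u$ over these $\rho$ tends to infinity. It is attained at some $\rho_j\to0$. The non-negative functions
$$v_j(x;t)=S_j^{-1}\rho_j^{-2}u(x_j+\rho_jx;t_j+\rho_j^2t)$$
satisfy $\sup_{Q_1}v_j=1$, $\sup_{Q_2}v_j\le4$ and $v_j(0)\le S_j^{-1}$. They solve equations with right-hand sides $O(S_j^{-1})$. By Proposition \ref{known}(i) and Lemma \ref{comp}, a subsequence converges uniformly in $Q_{3/2}$ to a solution $v\ge0$ of $\cL_Av=0$ with $v(0)=0$ and $\sup_{Q_1}v=1$. This contradicts the strong maximum principle.

Now let $r=\sqrt{u(X)}\le\rho_0$ and $v(y;s)=r^{-2}u(x+ry;t+r^2s)$. By (\ref{growth}), the H\"older norm of $v$ in $Q_{1/2}$ is bounded. Since $v(0)=1$, we have $v>0$ in some fixed $Q_c$, and Proposition \ref{known}(ii) gives $|D^2u(X)|\le C$. If $u(X)>\rho_0^2$, the same follows without rescaling. Finally, $D^2u=0$ almost everywhere on $\{u=0\}$, and $\partial_tu$ is estimated from (\ref{eq}).
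\end{proof}

Thus the coefficients of $\cL$ and $f(x;t;u;Du)$ are locally Lipschitz in $x$. Difference quotients and Proposition \ref{known}(i) show that under $(H_k)$
\begin{equation}\label{inter}
D^\alpha u\in W^{2,1}_{q,\loc}(\Omega)\quad(|\alpha|\le k,\ q<\infty),\qquad |\cL Du|\le C\quad\mbox{in}\ \ \Omega.
\end{equation}
The last constant is uniform on compact subsets of $G$.

\subsection{Global solutions}

A {\it global solution} is a function $U\ge0$ in $\R^{n+1}$ such that $|D^2U|+|\partial_tU|\le M$ and
\begin{equation}\label{glob}
\cL_AU=-F(t)\quad\mbox{in}\quad\{U>0\},\qquad\nu\le F\le\nu^{-1},
\end{equation}
for some $M$, $A$ and $F$. It satisfies (\ref{nondeg}) and $|DU|^2\le2MU$. By Lemma \ref{comp}, global solutions with a fixed $M$ and bounded $U(0)$ form a compact family with respect to the locally uniform convergence of $U$ and $DU$. In the same way, for $X_0\in\Gamma$ the functions
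$$u_r(x;t)=r^{-2}u(x_0+rx;t_0+r^2t)$$
converge along subsequences, as $r\to0$, to global solutions. We call these limits {\it blow-ups}. All spatial derivatives of a global solution solve the homogeneous equation in $\{U>0\}$.

The next lemma extends Caffarelli's convexity theorem; cf. \cite{C,PSU}.

\begin{lem}\label{convex}
Every global solution is convex in $x$.
\end{lem}

\begin{proof}
It is enough to show that $D_e^2U\ge0$ in $\{U>0\}$ for any unit vector $e$. Suppose that the infimum of $D_e^2U$ over this set is $-m<0$, and let $X_j$ be a minimizing sequence. We rescale $U$ about $X_j$ with $r_j=\sqrt{U(X_j)}$ and pass to the limit. By the interior estimates, the second derivatives converge locally uniformly where the limit is positive. We obtain a global solution $V$ with $V(0)=1$, $D_e^2V(0)=-m$, and $D_e^2V\ge-m$ in $\{V>0\}$.

By the strong maximum principle, $D_e^2V(\cdot\,;0)=-m$ on the component of $\{V(\cdot\,;0)>0\}$ containing the origin. Hence $s\mapsto V(se;0)$ is a concave parabola until it vanishes, and it vanishes with a non-zero slope. This is impossible for a non-negative $C^1$ function.
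\end{proof}

The second part of the following lemma says that the contact set can jump only by filling the whole space.

\begin{lem}\label{nojump}
Let $U$ be a global solution.

{\rm (i)} If $U(\cdot\,;0)\equiv0$ and $0\in\overline{\{U>0\}}$, then $U$ does not depend on $x$, and $U\ge\theta\nu|t|$ for $t<0$.

{\rm (ii)} If $U(\cdot\,;0)$ vanishes in a ball $B_\rho(x_1)$ but not identically, then $U$ vanishes in a space-time neighborhood of $(x_1;0)$.
\end{lem}

\begin{proof}
(i) For each $t$ the function $U(\cdot\,;t)$ is convex and bounded by $M|t|$, hence constant. By (\ref{glob}), $U$ does not increase in $t$. It remains to use (\ref{nondeg}).

(ii) Suppose that $(x_1;0)\in\overline{\{U>0\}}$. By (\ref{nondeg}), every blow-up of $U$ at this point satisfies the assumptions of (i). Therefore $U(x_1;t)\ge\frac12\theta\nu|t|$ for small $t<0$. In $B_\rho(x_1)$ we have $0\le U\le M|t|$, and convexity gives $|DU|\le2M|t|/\rho$ in $B_{\rho/2}(x_1)$. So $U>0$ in some cylinder $B_\delta(x_1)\times(-\delta^2,0)$.

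In this cylinder $D_e^2U$ is a non-negative solution of the homogeneous equation. It is continuous up to $t=0$ and vanishes there. By the strong maximum principle, $D^2U=0$ in the cylinder, and then on the whole component of $\{U(\cdot\,;t)>0\}$ containing $x_1$, for $-\delta^2<t<0$. This component has no boundary, since $U$ and $DU$ would vanish at a boundary point. Thus $U(\cdot\,;t)$ is affine and positive in $\R^n$, so it is constant. Letting $t\to0$ we get $U(\cdot\,;0)\equiv0$, a contradiction.
\end{proof}

\subsection{The free boundary as a graph}

We say that $u$ is {\it graphical} in some set, with the constant $M\ge1$, if there is a function $g(x';t)$ with Lipschitz constant at most $M$ such that in this set
\begin{equation}\label{gr}
\begin{gathered}
|D^2u|+|\partial_tu|\le M,\qquad M^{-1}d^2\le u\le Md^2,\\
M^{-1}d\le D_nu\le|Du|\le Md,\qquad\mbox{where}\quad d=(x_n-g(x';t))_+.
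\end{gathered}
\end{equation}
This property is preserved, with the same $M$, by the dilations $u\mapsto u_r$ and by passing to the limit.

\begin{prop}\label{Lip}
After a rotation, $u$ is graphical near any regular point.
\end{prop}

\begin{proof}
Let the point be the origin. We take a blow-up $U=\lim u_{r}$ along a sequence which realizes (\ref{reg}). Then $U(\cdot\,;0)\not\equiv0$. The zero set of $U(\cdot\,;0)$ is convex and has positive width, so it has an interior point $x_1\ne0$. We rotate the coordinates so that $x_1=-le_n$, $l>0$. By Lemma \ref{nojump}, $U=0$ in $B_{2\rho}(x_1)\times(-\rho^2,\rho^2)$ for some $\rho>0$. Put $\Pi_\rho=B_\rho\times(-\rho^2,\rho^2)$.

For $e\in B_\rho(le_n)$, convexity gives
$$U(x;t)-e\cdot DU(x;t)\le U(x-e;t)=0\quad\mbox{in}\quad\Pi_\rho.$$
So $v=u_r-e\cdot Du_r\le o(1)$ in $\Pi_\rho$, uniformly in $e$. This function vanishes on the contact set. Elsewhere $\cL_rv\le-\nu+Cr$ by (\ref{inter}), where $\cL_r$ is the rescaled operator. For small $r$ in our sequence Lemma \ref{mp} gives $v\le0$ in $\Pi_{\rho/2}$, that is,
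\begin{equation}\label{cone}
u_r+\rho|Du_r|\le l\,D_nu_r\quad\mbox{in}\quad\Pi_{\rho/2}.
\end{equation}

Now consider $v=\eps\sqrt{u_r}-D_nu_r$ in $\Pi_{\rho/2}$. By (\ref{cone}),
$$v\le\eps\sqrt{u_r}-u_r/l\le l\eps^2/4.$$
On $\{v>0\}$ we have $u_r>0$ and $|Du_r|\le l\rho^{-1}\eps\sqrt{u_r}$. So, for small $\eps$, on this set
$$\cL_r\sqrt{u_r}\le-\frac{\nu}{2\sqrt{u_r}}+\frac{|Du_r|^2}{4\nu\,u_r^{3/2}}\le-\frac\nu{4\sqrt{u_r}}\le-c,$$
where $c$ does not depend on $\eps$ and $r$. We fix $\eps$ so that also $l\eps^2/4<\theta c\eps\rho^2/32$, and then take $r$ so small that $\cL_rv\le-c\eps/2$ on $\{v>0\}$. Lemma \ref{mp} shows that $v\le0$ in $\Pi_{\rho/4}$.

Thus, near the origin, $D_n\sqrt u\ge c$ in $\Omega$. Moreover, $\sqrt u$ is Lipschitz, since $|Du|^2\le Cu$ and $|\partial_tu|\le C$. As $0\in\overline\Omega$ and $u(0)=0$, the first property gives $u(\delta e_n;0)>0$ for small $\delta>0$. It also gives $u(x',-\delta;t)=0$ for $(x';t)$ close to zero. Let $g(x';t)$ be the largest zero of $u(x',\cdot\,;t)$ in $[-\delta,\delta]$. Then $\sqrt u\asymp(x_n-g)_+$, and
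$$c\,\big(g(x';t)-g(y';s)\big)\le\sqrt{u(y',g(x';t);s)}\le C\big(|x'-y'|+|t-s|^{1/2}\big).$$
So $g$ is Lipschitz, and (\ref{gr}) follows.
\end{proof}

\section{Estimate of solutions to the linearized problem}\label{S3}

\subsection{Model solutions}

A {\it model solution} is a function $U$ which satisfies (\ref{glob}) and is graphical in $\R^n\times(-\infty,0]$, with $g(0)=0$. In this subsection and the next one $\Omega$, $\Gamma$ and $d$ refer to $U$. We put $\phi=D_nU$; this function solves $\cL_A\phi=0$ in $\Omega$, and $\phi\asymp d$.

The following boundary Harnack principle is of a known type, see \cite{DS}. In our situation it has a short proof.

\begin{lem}\label{BH}
Let $Z\in\Gamma$, and let $W$ be a continuous function vanishing outside $\Omega$. The constants below depend only on $n$, $\nu$ and $M$.

{\rm (i)} If $\cL_AW\le0$ in $Q_R(Z)\cap\{W>0\}$, then $W\le CR^{-1}\phi\,\sup_{Q_R(Z)}W_+$ in $Q_{R/2}(Z)$.

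{\rm (ii)} If $W\ge0$ and $\cL_AW=0$ in $Q_{8MR}(Z)\cap\Omega$, then $W\ge cR^{-1}W(P_R)\,\phi$ in $Q_{R/2}(Z)$, where $P_R=Z+(4MRe_n;-2R^2)$.

{\rm (iii)} There is $\beta>0$ such that if $\cL_AW=0$ in $Q_R(Z)\cap\Omega$, then
$$\osc_{Q_r(Z)\cap\Omega}\frac W\phi\le C\Big(\frac rR\Big)^\beta\sup_{Q_R(Z)\cap\Omega}\frac{|W|}\phi,\qquad r\le R.$$
\end{lem}

\begin{proof}
Let $Z=0$, $R=1$ and $\eps=\theta\nu/4$. By Lemma \ref{mp}, if $v\le\eps$ in $Q_1$ and $\cL_Av\le-\nu$ on $\{v>0\}$, then $v\le0$ in $Q_{1/2}$.

(i) Let $\sup W_+=1$. Choose $C_1$ so that $U\le C_1\phi$ in $Q_1$, and take $v=U-C_1\phi+\eps W$. Note that $W>0$ wherever $v>0$.

(ii) If $W(P_1)=0$ there is nothing to prove, so let $W(P_1)=1$. Any point of $Q_1\cap\{U\ge\eps/2\}$ is reached from $P_1$ by a Harnack chain of bounded length, which first follows the level $x_n=4M$ and then descends vertically in a short time. So $W\ge c$ on this set. Take $v=U+c_2\phi-C_2W$, where $c_2\phi\le\eps/2$ and $U\le cC_2$ in $Q_1$.

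(iii) Let $m_-$ and $m_+$ be the infimum and the supremum of $W/\phi$ over $Q_{8Mr}\cap\Omega$. Applying (ii) to $m_+\phi-W$ and to $W-m_-\phi$, we see that the oscillation over $Q_{r/2}\cap\Omega$ is at most $(1-c)(m_+-m_-)$. It remains to iterate.
\end{proof}

As in \cite{AC}, we apply this lemma to the derivatives of $U$. The quotients $D_kU/\phi$ are bounded, so by (iii) with $R\to\infty$ they are constant. Hence {\it every model solution is one-dimensional}: for some $\mathfrak a\in\R^{n-1}$,
$$U=U(\xi;t),\qquad\xi=x_n-\mathfrak a\cdot x',\qquad\Omega=\{\xi>\gamma(t)\},\qquad\gamma(t)=g(0;t).$$
On functions of $(\xi;t)$ the operator $\cL_A$ acts as $\partial_t-\mu(t)\partial_\xi^2$, where $c\le\mu\le C$.

\subsection{The Liouville theorem}

Put $\ell=\phi_\xi/\phi$ and $V=-\ell_\xi$. Then $\cL_A\ell=2\mu\ell\ell_\xi$. It follows that for any solution $W(\xi;t)$ of $\cL_AW=0$ the Darboux transform $\zeta=W_\xi-\ell W=\phi\,(W/\phi)_\xi$ satisfies
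\begin{equation}\label{Darb}
\cL_A\zeta+2\mu V\zeta=0\quad\mbox{in}\quad\Omega.
\end{equation}
The interior estimates give $|V|\le Cd^{-2}$. We show that this potential is positive. The use of log-concavity to separate the first eigenfunction from the others is familiar from the theory of the spectral gap \cite{BL,SWYY}.

\begin{lem}\label{logc}
$V\ge c\,d^{-2}$ in $\Omega$.
\end{lem}

\begin{proof}
First we prove that $V\ge0$. Let $\pi_T(\xi;t)$ be the bounded solution of $\cL_A\pi_T=0$ in $\Omega\cap\{t>-T\}$ which equals $1$ at $t=-T$ and vanishes on $\Gamma$. If $B$ is a standard Brownian motion, then
$$\pi_T(\xi;t)=\mathbb P\Big\{\xi+B\Big(2\int_\tau^t\mu(s)\,ds\Big)>\gamma(\tau)\ \mbox{ for all }\ \tau\in[-T,t]\Big\}.$$
If the inequality is imposed only for finitely many $\tau$, this probability is the integral of a Gaussian density over a section of a convex set. By Pr\'ekopa's theorem (marginals of log-concave functions are log-concave, see \cite{BL}) it is log-concave in $\xi$. Refining the finite sets and using the continuity of $\pi_T$, we conclude that $\pi_T(\cdot\,;t)$ is log-concave.

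Let $R=\sqrt T/(16M)$. Since $\pi_T\ge\frac12$ for $\xi\ge C\sqrt T$, the Harnack inequality gives $\pi_T(P_R)\ge c$. By Lemma \ref{BH}(i),(ii) with $Z=0$, we have $c\le R\pi_T/\phi\le C$ in $Q_{R/2}\cap\Omega$. By Lemma \ref{BH}(iii), along a sequence $T\to\infty$ this quotient converges to a positive constant. Therefore $\phi(\cdot\,;t)$ is log-concave, that is, $V\ge0$.

Now fix $(\xi;t)\in\Omega$, and put $d=\xi-\gamma(t)$, $t_1=t-d^2$. The function $\ell_1(r)=\ell(\gamma(t_1)+r;t_1)$ does not increase, and $\ell_1(r)\le M^2/r$ by (\ref{gr}). For $N=3M^2$ the same inequalities give $\int_d^{Nd}\ell_1\,dr\ge\log3$. Hence
$$\ell_1(d)\ge\frac1{Nd},\qquad\ell_1(2NM^2d)\le\frac1{2Nd}.$$
So $V(\gamma(t_1)+r;t_1)\ge cd^{-2}$ for some $r\in[d,2NM^2d]$. The function $V\phi$ is the Darboux transform of $-\phi_\xi$, and thus it is a non-negative solution of (\ref{Darb}). Since $|V|\le Cd^{-2}$, the Harnack inequality holds for (\ref{Darb}) with a uniform constant in cylinders whose size is a small multiple of $d$. A chain of bounded length carries the lower bound to $(\xi;t)$.
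\end{proof}

\begin{thm}\label{Liou}
Let $0\le\sigma<1$. Let $W$ be continuous in $\R^n\times(-\infty,0]$, vanish outside $\Omega$, and satisfy
$$\cL_AW=0\quad\mbox{in}\quad\Omega,\qquad\sup_{Q_R}|W|\le CR^{2-\sigma}\quad\mbox{for}\quad R\ge1.$$
If $\sigma=0$, assume also that $W=W(\xi;t)$. Then $W$ is a constant multiple of $\phi$.
\end{thm}

\begin{proof}
By Lemma \ref{BH}(i) and the interior gradient estimate, $|W|\le CR^{1-\sigma}d$ and $|DW|\le CR^{1-\sigma}$ in $Q_R$. Let $\sigma>0$, and let the vector $\tau$ be parallel to the hyperplane $\xi=0$. Lemma \ref{BH}(i) applies to $\pm\big(W(x+\tau;t)-W(x;t)\big)$ and bounds this difference by $C|\tau|R^{-\sigma}\phi$ for all large $R$. Hence $W=W(\xi;t)$ in every case.

Let $\zeta$ be the Darboux transform of $W$; then $|\zeta|\le CR$ in $Q_R\cap\Omega$. It does not change if we subtract a multiple of $\phi$ from $W$. So Lemma \ref{BH}(iii) and the gradient estimate give $\zeta=O(d^\beta)$ on bounded sets, and the extension of $\zeta$ by zero is continuous. By (\ref{Darb}) and Lemma \ref{logc}, each of the functions $\pm\zeta$ is a subsolution where it is positive. Lemma \ref{BH}(i) with $R\to\infty$ gives $|\zeta|\le C_1\phi$ everywhere.

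For $t\ge-T$ consider the barrier
$$\Psi=\phi\,\Big(\frac{\phi^2}{\phi^2+t+T}\Big)^\eps,\qquad0<\eps<1.$$
As a function of $\phi$ and $t$, it satisfies $|\Psi_t|+|\Psi_{\phi\phi}|\le C\eps\,\phi^{-2}\Psi$ with an absolute constant. Since $\cL_A\phi=0$ and $|\phi_\xi|\le M$, Lemma \ref{logc} yields
$$\cL_A\Psi+2\mu V\Psi=\Psi_t-\mu\Psi_{\phi\phi}\phi_\xi^2+2\mu V\Psi\ge(c-C\eps)\,\phi^{-2}\Psi\ge0$$
for some $\eps$ independent of $T$. We have $\Psi=\phi$ at $t=-T$. By the maximum principle for functions of linear growth, $|\zeta|\le C_1\Psi$. Letting $T\to\infty$ we obtain $\zeta=0$. So $W/\phi$ depends only on $t$, and by the equation it is constant.
\end{proof}

\subsection{Estimate near the free boundary}

We return to variable coefficients. Let $u$ be graphical in $Q_1$ with the constant $M$, and let $g(0)=0$. Suppose that $\cL u=-f$ in $\Omega$, where $a_{ij}(x;t)$ and $f(x;t)$ satisfy (\ref{ell}) and are Lipschitz in $x$ with the constant $M$. Let
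$$\fL=\cL+b_iD_i+b_0,\qquad|b_i|,|b_0|\le M.$$
Note that $|\fL D_nu|\le C$ in $\Omega$. The vector fields $T_k=D_k-\frac{D_ku}{D_nu}D_n$, $k<n$, are tangent to the level sets of $u$.

\begin{prop}\label{expan}
Let $0\le\sigma<1$. Let $w\in C(\overline{Q_1})$ vanish outside $\Omega$, and let
$$|w|\le1,\qquad\|\fL w\|_{L_p(Q_r\cap\Omega)}\le r^{\frac{n+2}p-\sigma}\quad\mbox{for}\quad r\le1.$$
If $\sigma=0$, assume also that $|T_k(w/D_nu)|\le1$ in $Q_1\cap\Omega$ for $k<n$. Then there is a number $\varkappa$ such that
$$|\varkappa|\le C,\qquad\sup_{Q_r}|w-\varkappa D_nu|\le Cr^{2-\sigma}\quad\mbox{for}\quad r\le1,$$
where $C$ depends only on $n$, $p$, $\nu$, $M$ and $\sigma$.
\end{prop}

\begin{proof}
We follow the blow-up scheme used in \cite{RS,Ku,TL}. Let $\delta(r)$ be the minimum of $\sup_{Q_r}|w-\varkappa D_nu|$ over $\varkappa$, and let it be attained at $\varkappa(r)$. Since $\sup_{Q_r}D_nu\asymp r$,
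\begin{equation}\label{dyad}
|\varkappa(1)|\le C,\qquad|\varkappa(\rho)-\varkappa(r)|\le C\delta(r)/r\quad\mbox{for}\quad r/2\le\rho\le r.
\end{equation}
Summation over dyadic radii shows that it suffices to prove $\delta(r)\le Cr^{2-\sigma}$.

If this fails, there are admissible $u_j$, $\fL_j$, $w_j$ and radii $r_j\to0$ such that
$$S_j:=r_j^{\sigma-2}\delta_j(r_j)\to\infty,\qquad\delta_j(r)\le S_jr^{2-\sigma}\quad\mbox{for}\quad r_j\le r\le1.$$
Put $\varkappa_j=\varkappa_j(r_j)$ and
$$U_j(x;t)=\frac{u_j(r_jx;r_j^2t)}{r_j^2},\qquad W_j(x;t)=\frac{(w_j-\varkappa_jD_nu_j)(r_jx;r_j^2t)}{\delta_j(r_j)}.$$
By (\ref{dyad}), $|\varkappa_j|\le CS_j$ and $\sup_{Q_R}|W_j|\le CR^{2-\sigma}$ for $1\le R\le1/r_j$. By the choice of $\varkappa_j$,
\begin{equation}\label{far}
\sup_{Q_1}|W_j-\varkappa D_nU_j|\ge1\quad\mbox{for all}\quad\varkappa\in\R.
\end{equation}
The right-hand side of the rescaled equation for $W_j$ is bounded in $L_p(Q_R\cap\{U_j>0\})$ by
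$$C(R)\,S_j^{-1}\big(1+r_j^\sigma|\varkappa_j|\big).$$
For $\sigma>0$ this tends to zero. The case $\sigma=0$ is treated afterwards. There the result for $\sigma=\frac12$ gives $|\varkappa_j|\le C$, so the bound again tends to zero.

By Proposition \ref{known}(i),(iv) and Lemma \ref{comp}, along a subsequence $U_j$ converges to a model solution $U$. Also $W_j$ converges locally uniformly to a solution $W$ of $\cL_AW=0$ in $\{U>0\}$, which vanishes elsewhere and satisfies the same growth bound. Inside $\{U>0\}$ the gradients converge as well. If $\sigma=0$, the derivatives $T_k(W_j/D_nU_j)$ are bounded by $S_j^{-1}$, and therefore $W=W(\xi;t)$. By Theorem \ref{Liou}, $W$ is a multiple of $D_nU$. This contradicts (\ref{far}).
\end{proof}

\section{The weighted estimates and smoothness of the free boundary}\label{S4}

Let the origin be a regular point. By Proposition \ref{Lip}, after a rotation and a dilation $u$ is graphical in as large a neighborhood of the origin as we wish, with a fixed constant. We use the hodograph transformation
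$$y'=x',\qquad y_n=\sqrt{2u(x;t)},$$
similar to the one used for the porous medium equation in \cite{DH}. By (\ref{gr}) it is bi-Lipschitz on $\overline\Omega$. Its inverse is given by $x_n=\psi(y;t)$, and $g=\psi|_{y_n=0}$. For a point $Y_0$ of the hyperplane $y_n=0$ we put
$$\cC_r(Y_0)=\{|y-y_0|<r,\ y_n>0,\ |t-t_0|<r^2\},\qquad\cC_r=\cC_r(0).$$
For a function $h$ we introduce the collection
$$\cJ h=(h,\ Dh,\ y_nD^2h,\ y_n\partial_th).$$
The components of $y_nD^2h$ and $y_n\partial_th$ are called {\it leading}. By (\ref{gr}), we may assume that $D_n\psi\ge c$ and $|\cJ\psi|\le C$ in $\cC_4$.

Let $P=\partial y/\partial x$. This matrix is a rational function of $D\psi$ with the denominator $D_n\psi$. Differentiating the identity $u(y',\psi;t)=y_n^2/2$, we find
$$Du=y_nP^Te_n,\quad\partial_tu=-\frac{y_n\partial_t\psi}{D_n\psi},\quad D^2u=P^T\Big(e_n\otimes e_n-\frac{y_nD^2\psi}{D_n\psi}\Big)P.$$
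Substituting these formulas into $a_{ij}D_iD_ju-\partial_tu-f$, we write (\ref{eq}) as
\begin{equation}\label{hod}
\cE(y;t;\cJ\psi)=0.
\end{equation}
The function $\cE$ is affine in the leading components. Its coefficients depend on $(y,\psi,D\psi)$ as smoothly as $(H_k)$ or $(H_\omega)$ prescribes, uniformly in $t$ and up to $y_n=0$.

Let $\cM h=\frac d{d\eps}\cE(y;t;\cJ(\psi+\eps h))\big|_{\eps=0}$. Let $\fL$ be the linearization at $u$ of the expression $\partial_tu-a_{ij}D_iD_ju+f$. By Lemma \ref{C11}, it has the form considered in Proposition \ref{expan}. The variation $h$ of $\psi$ corresponds to the variation $-hD_nu$ of $u$, and the chain rule gives
$$\cM h=\fL(hD_nu)-h\,D_n(\partial_tu-a_{ij}D_iD_ju+f).$$
Here we use the same letter for a function written in the variables $x$ and $y$. The last term vanishes, so
\begin{equation}\label{ML}
\cM h=\fL(hD_nu).
\end{equation}

For $0\le\sigma<1/p$ and an open set ${\cal O}\subset\{y_n>0\}$ we define
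\begin{gather*}
\|F\|_{\sigma,{\cal O}}=\sup_{Y:\ y_n>0}y_n^{\sigma-\frac{n+2}p}\|F\|_{L_p({\cal O}\cap Q_{y_n/2}(Y))},\\
[h]_{\sigma,{\cal O}}=\sup_{\cal O}y_n^\sigma|Dh|+\|y_nD^2h\|_{\sigma,{\cal O}}+\|y_n\partial_th\|_{\sigma,{\cal O}}.
\end{gather*}
The index ${\cal O}$ is omitted for the whole half-space. By Lemma \ref{norms}, the quantity $[h]_\sigma$ controls the H\"older constant of $h$ with the exponent $1-\sigma$.

\begin{thm}\label{weight}
Let $\cC_r(Y_0)\subset\cC_4$ and $h\in W^{2,1}_{p,\loc}(\cC_r(Y_0))$. Suppose that $y_nh\to0$ uniformly as $y_n\to0$. Then for $0<\sigma<1/p$
\begin{equation}\label{west}
r^{\sigma-1}\sup_{\cC_{r/2}(Y_0)}|h|+[h]_{\sigma,\cC_{r/2}(Y_0)}\le C\Big(r^{\sigma-2}\sup_{\cC_r(Y_0)}y_n|h|+\|\cM h\|_{\sigma,\cC_r(Y_0)}\Big),
\end{equation}
where $C$ does not depend on $h$, $r$ and $Y_0$. For $\sigma=0$ the estimate holds with $\sup_{\cC_r(Y_0)}|D'h|$ added in the brackets.
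\end{thm}

\begin{proof}
The assumptions of Proposition \ref{expan} are stable under dilations. So we may assume that $r=1$ and that the expression in the brackets equals $1$. Put $w=hD_nu$ in $\Omega$ and $w=0$ elsewhere. Note that $D_{y_k}h=T_kh$ for $k<n$. By (\ref{ML}) and Lemma \ref{norms}(i), Proposition \ref{expan} applies to $cw$ in cylinders of a fixed small radius. Their centers may be any points of $\Gamma$ which correspond to points of $\overline{\cC_{3/4}(Y_0)}$.

Let $X$ correspond to a point of $\cC_{3/4}(Y_0)$, and let $d=d(X)$ be small. Take $Z\in\Gamma$ with the same $x'$ and $t$, and let $\varkappa$ be the corresponding number. In the cylinder $Q_{cd}(X)\subset\Omega$ the function $\widetilde w=w-\varkappa D_nu$ is bounded by $Cd^{2-\sigma}$, and the $L_p$-mean of $\fL\widetilde w$ is bounded by $Cd^{-\sigma}$. By Proposition \ref{known}(i), in $Q_{cd/2}(X)$ we have $|D\widetilde w|\le Cd^{1-\sigma}$, and the $L_p$-means of $D^2\widetilde w$ and $\partial_t\widetilde w$ are at most $Cd^{-\sigma}$. In the same way, the means of $D^2D_nu$ and $\partial_tD_nu$ are at most $C/d$.

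Since $h=\varkappa+\widetilde w/D_nu$, it follows that $|h|\le C$ and $|Dh|\le Cd^{-\sigma}$ in this cylinder, and that the means of $D^2h$ and $\partial_th$ are at most $Cd^{-1-\sigma}$. If $d$ is not small, these bounds follow directly from Proposition \ref{known}(i). They remain valid in the variables $y$, since $y_n\asymp d$ and $\cJ\psi$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, statement {\bf 1}]
Write $\psi_\alpha=D_{y'}^\alpha\psi$. We show by induction on $|\alpha|\le k$ that
\begin{equation}\label{ind}
\sup_{\cC_r}|\psi_\alpha|+[\psi_\alpha]_{\sigma,\cC_r}<\infty\qquad\mbox{for all}\quad r<4,\quad0<\sigma<1/p.
\end{equation}
For $\alpha=0$ this is known, even with $\sigma=0$. Let $|\alpha|\ge1$. By (\ref{inter}), we may differentiate (\ref{hod}) for $y_n>0$. This represents $\cM\psi_\alpha$ as a finite sum of products of a bounded function and components of $\cJ\psi_\beta$ with $|\beta|<|\alpha|$. Each product contains at most one leading component, because $\cE$ is affine in them. By the induction hypothesis, all other factors are $O(y_n^{-\eps})$ for every $\eps>0$. Hence $\|\cM\psi_\alpha\|_{\sigma,\cC_r}<\infty$ for every $\sigma>0$.

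The induction hypothesis also gives $|\psi_\alpha|\le Cy_n^{-\sigma}$, so $y_n\psi_\alpha\to0$ as $y_n\to0$. Theorem \ref{weight}, (\ref{inter}) and a covering argument now yield (\ref{ind}).

In particular, $D'\psi_\alpha$ is bounded for $|\alpha|<k$. For these $\alpha$ we can therefore repeat the induction with $\sigma=0$, and we obtain
\begin{equation}\label{ind0}
[\psi_\alpha]_{0,\cC_r}<\infty\qquad\mbox{for}\quad|\alpha|<k,\quad r<4.
\end{equation}
It remains to apply Lemma \ref{norms}(ii) and let $y_n\to0$.
\end{proof}

\section{Analyticity of the free boundary}\label{S5}

Assume $(H_\omega)$ and $n\ge2$. Then (\ref{ind0}) holds for all $\alpha$. We need a coercive estimate which has neither a loss in the weight nor the term $D'h$ on the right.

For $\eta\in\R^{n-1}$ put $\Delta_\eta h=h(y'+\eta,y_n;t)-h(y;t)$, and let $\|h\|_*=\sup|h|+[h]_0$. We denote by $\mathbb X$ and $\mathbb Y$ the spaces of functions in $\{y_n>0\}$ which vanish outside $\cC_1$ and have finite norms
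$$\|h\|_{\mathbb X}=\|h\|_*+\sup_\eta\frac{\|\Delta_\eta h\|_*}{|\eta|^{1/2}},\qquad\|F\|_{\mathbb Y}=\|F\|_0+\sup_\eta\frac{\|\Delta_\eta F\|_0}{|\eta|^{1/2}}.$$

\begin{lem}\label{coer}
$\|h\|_{\mathbb X}\le C_0\|\cM h\|_{\mathbb Y}$ for all $h\in\mathbb X$.
\end{lem}

\begin{proof}
Let $\|\cM h\|_{\mathbb Y}\le1$, and fix $\sigma\in(0,1/p)$. By (\ref{ML}), Lemma \ref{norms}(i) and the Aleksandrov--Krylov maximum principle, $\sup y_n|h|\le C$. Then (\ref{west}) with $r=2$ gives $\sup|h|\le C$. Put
$$S=\sup_\eta|\eta|^{-1/2}\sup|\Delta_\eta D'h|<\infty.$$
By interpolation, $\sup|D'h|\le CS^{2/3}$. So Theorem \ref{weight} with $\sigma=0$ gives
\begin{equation}\label{star}
\|h\|_*\le C(1+S^{2/3}).
\end{equation}

The expression $\cM h$ is a linear combination of the components of $\cJ h$ with bounded coefficients. By (\ref{ind0}), the coefficients of the leading components are Lipschitz in $y'$ in $\cC_3$. The $y'$-derivatives of the other coefficients have finite norms $\|\cdot\|_{0,\cC_3}$. Hence $\|\cM\Delta_\eta h-\Delta_\eta\cM h\|_0\le C|\eta|\,\|h\|_*$ for $|\eta|\le\frac12$. Since $\Delta_\eta^2=\Delta_{2\eta}-2\Delta_\eta$, we get
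\begin{equation}\label{comm}
\|\cM\Delta_\eta h\|_0+\|\cM\Delta_\eta^2h\|_0\le C|\eta|^{1/2}(1+\|h\|_*),\qquad|\eta|\le\tfrac14.
\end{equation}
Theorem \ref{weight} with $\sigma=0$, applied to $\Delta_\eta h$, now shows that $\|h\|_{\mathbb X}\le C(1+S)$. It remains to estimate $S$.

Let $K>32$, $r=K|\eta|\le\frac12$ and $v=\Delta_\eta^2h$. Then $\sup|v|\le S|\eta|^{3/2}$. We claim that at every point $Y$
\begin{equation}\label{third}
|\Delta_\eta v(Y)|\le CK^{\sigma-1}\sup|v|+CK^\sigma|\eta|\,\|\cM v\|_0.
\end{equation}
If $y_n\le r/8$, this follows from (\ref{west}) and Lemma \ref{norms}(ii), with $Y_0$ the projection of $Y$ onto $\{y_n=0\}$. Let $y_n>r/8$. The operator $y_n^{-1}(D_n\psi)\cM$ is uniformly parabolic. Its lower-order coefficients and the spatial gradients of its second-order coefficients are $O(1/y_n)$. Proposition \ref{known}(i) in $Q_{r/16}(Y)$ gives
$$|Dv|\le Cr^{-1}\sup|v|+C(r/y_n)^{1-\frac{n+2}p}\|\cM v\|_0\quad\mbox{in}\quad Q_{r/32}(Y),$$
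and (\ref{third}) follows again.

From (\ref{star})--(\ref{third}) we obtain
$$\sup|\Delta_\eta^3h|\le\big(CK^{\sigma-1}S+C(K)(1+S^{2/3})\big)|\eta|^{3/2}.$$
For $K|\eta|>\frac12$ this inequality holds as well, since $h$ is bounded. The norm of $C^{3/2}(\R^{n-1})$ is equivalent to $\sup|h|+\sup_\eta|\eta|^{-3/2}\sup|\Delta_\eta^3h|$, see \cite{Tr}. Therefore
$$S\le CK^{\sigma-1}S+C(K)(1+S^{2/3}).$$
Choosing $K$ large, we conclude that $S\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, statement {\bf 2}]
We introduce a parameter as in \cite{An}; this leads to powers of a cut-off function, as in \cite{Ka}. Fix a unit vector $e$ orthogonal to $e_n$. Fix also a smooth function $\chi(y;t)$ which is supported in $\{|y|<1,\ |t|<1\}$ and equals $1$ in $\cC_{1/2}$. For small real $z$ put
$$\psi^z(y;t)=\psi(y+z\chi e;t),\qquad h_j=\frac1{j!}\,\partial_z^j\psi^z\big|_{z=0}=\frac{\chi^jD_e^j\psi}{j!}.$$
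By (\ref{ind0}), $h_j\in\mathbb X$ for all $j\ge1$.

The chain rule gives $(\cJ\psi)(y+z\chi e;t)={\cal T}(z;y;t)\,\cJ\psi^z$. The matrix ${\cal T}$ is smooth in $(y;t)$ up to $y_n=0$ and holomorphic in $z$ in a fixed disk. It is the identity for $z=0$ and outside the support of $\chi$. It expresses the non-leading components through the non-leading ones only. Define
$$\cG(z,h)=\cE\big(y+z\chi e;t;{\cal T}\cJ(\psi+h)\big).$$
Then $\cG(z,\psi^z-\psi)=0$ by (\ref{hod}).

We expand $\cG$, at each point $(y;t)$, in powers of $z$ and $\cJ h$:
$$\cG(z,h)=\cM h+{\sum}'z^i\,\cG_{il}(h,\dots,h).$$
Here $\cG_{il}$ is $l$-linear, and the prime excludes $(i,l)=(0,0)$ and $(0,1)$. The terms with $l=0$ vanish outside the support of $\chi$. Each monomial in $\cG_{il}$ contains at most one leading component, either of one of its arguments or of $\psi$. The remaining coefficient is a function of $(y,t,\psi,D\psi)$. By the Cauchy estimates and (\ref{ind0}), this coefficient and its Lipschitz constant in $y'$ are at most $C^{i+l}$. The norm of $\mathbb Y$ is stable under multiplication by bounded functions which are H\"older continuous in $y'$ with the exponent $\frac12$. Hence
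$$\|\cG_{il}(v_1,\dots,v_l)\|_{\mathbb Y}\le C_1^{i+l}\,\|v_1\|_{\mathbb X}\cdots\|v_l\|_{\mathbb X},$$
where $C_1$ does not depend on $e$.

For almost every $(y;t)$ with $y_n>0$, the function $z\mapsto\cJ\psi^z(y;t)$ is infinitely differentiable. Comparing the Taylor coefficients in the identity $\cG(z,\psi^z-\psi)=0$, we find
$$\cM h_j=-{\sum_{i+j_1+\dots+j_l=j}}^{\!\!\!\!\!\!\prime}\ \ \cG_{il}(h_{j_1},\dots,h_{j_l}).$$
Only $h_1,\dots,h_{j-1}$ occur on the right. By Lemma \ref{coer} and induction, $\|h_j\|_{\mathbb X}\le m_j$, where $m(z)=\sum_{j\ge1}m_jz^j$ is the solution of the scalar equation
$$m=C_0{\sum}'C_1^{i+l}z^im^l,\qquad m(0)=0.$$
By the implicit function theorem $m$ is holomorphic near zero. Thus $\|h_j\|_{\mathbb X}\le C^j$.

By Lemma \ref{norms}(ii), the supremum and the Lipschitz constant of $D_e^j\psi$ in $\cC_{1/4}$ do not exceed $C^{j+1}j!$, uniformly in $e$. Mixed derivatives are estimated by polarization. Letting $y_n\to0$, we obtain (\ref{anal}).
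\end{proof}

\section{Density criteria and sharpness}\label{S6}

\begin{thm}\label{density}
{\bf 1}. If $\partial_tu\ge0$, then a point $(x;t)\in\Gamma$ is regular whenever $\Lambda(t)$ has positive upper density at $x$.

{\bf 2}. In general, for almost every $t$ there is a set $\Sigma(t)$ of Hausdorff dimension at most $n-2$ (empty if $n=1$) with the following property. A point $(x;t)\in\Gamma$ with $x\notin\Sigma(t)$ is regular whenever $\Lambda(t)$ has positive lower density at $x$.
\end{thm}

\begin{proof}
A subset of $B_r$ of measure at least $cr^n$ has width at least $c'r$. If $\partial_tu\ge0$, the second entry in (\ref{reg}) is at least $\theta\nu$ by (\ref{nondeg}). This proves {\bf 1}.

Let $\Sigma$ be the set of $X_0\in\Gamma$ such that $\sup_{B_r(x_0)}u(\cdot\,;t_0)=o(r^2)$, and let $\Sigma(t)$ be its sections. Outside $\Sigma$, positive lower density implies (\ref{reg}). By Lemma \ref{nojump}(i), all blow-ups at $X_0\in\Sigma$ are positive for $t<0$. Hence there is $\rho>0$ such that $u(x;t)>0$ whenever $0<t_0-t\le\rho^2$ and $|x-x_0|^2\le t_0-t$.

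Consequently, $\Sigma$ is a countable union of bounded sets, in each of which any two points satisfy $|t-s|\le|x-y|^2$. Such a set is covered by $C2^{jn}$ products of a cube with side $2^{-j}$ and an interval of length $C4^{-j}$. If $N_j(t)$ of these products meet the level $t$, then $\int N_j\,dt\le C2^{j(n-2)}$. So for almost every $t$ the series $\sum_j2^{-j(n-2+\eps)}N_j(t)$ converges for all $\eps>0$, and {\bf 2} follows.
\end{proof}

\begin{thm}\label{sharp}
There is a solution of {\rm (\ref{eq})} with $a_{ij}=\delta_{ij}$ and with $f=f(t)$ taking two values, such that all points of $\Gamma$ are regular and $g=\sqrt{t_+}$.
\end{thm}

\begin{proof}
It is enough to take $n=1$. For $t>0$ the function
$$w(x;t)=\frac1{\sqrt{4\pi t}}\int_x^\infty(y-x)\,e^{-y^2/4t}\,dy$$
solves the heat equation. It is positive, decreasing in $x$, and parabolically homogeneous of degree $1$. So $v=x-w(x;t)/w(1;1)$ vanishes for $x=\sqrt t$, we have $1<v_x\le C$, and $v_x(\sqrt t;t)$ is a constant $f_1>1$.

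Put $u=x_+^2/2$ for $t\le0$. For $t>0$ put $u=\int_{\sqrt t}^xv(y;t)\,dy$ if $x>\sqrt t$, and $u=0$ otherwise. This function is continuous, and $u_{xx}$, $\partial_tu$ are bounded. It solves (\ref{eq}) with $f=1$ for $t<0$ and $f=f_1$ for $t>0$, and it satisfies (\ref{graph}).
\end{proof}

\begin{rem}
This behavior is unavoidable. Let $a_{ij}=\delta_{ij}$, and let $f=f(t)$ have different one-sided limits at $t_0$. Then $g(x_0';t)-g(x_0';t_0)=o(|t-t_0|^{1/2})$ cannot hold at any regular point $(x_0;t_0)$. Indeed, otherwise a blow-up, shifted in time, would be a model solution with $\gamma\equiv0$ and non-constant $F$. But Theorem \ref{Liou} applied to $W=\xi_+$ gives $U=c\,\xi_+^2$, so $F$ is constant.
\end{rem}

\section{Appendix}

In the following proposition, (i) is due to Krylov \cite{Kr2}, see also \cite{Kr3}. Statement (ii) is due to Brandt \cite{Br}, see also \cite{Li1}. For (iii) and (iv) we refer to \cite[Ch. VII]{Li2}.

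\begin{prop}\label{known}
Let $\fL=\partial_t-a_{ij}(x;t)D_iD_j+b_iD_i+b_0$ have bounded measurable coefficients. Let $a_{ij}$ satisfy {\rm (\ref{ell})} and be H\"older continuous in $x$, uniformly in $t$. Let $v$ be continuous, and of class $W^{2,1}_{p,\loc}$ on the set where $\fL v$ is considered.

{\rm (i)} For $1<q<\infty$ and $r<1$,
$$\|v\|_{W^{2,1}_q(Q_r)}\le C\big(\|\fL v\|_{L_q(Q_1)}+\|v\|_{L_q(Q_1)}\big).$$
For $q>n+2$ the left-hand side controls the Lipschitz norm of $v$ and a H\"older norm of $Dv$.

{\rm (ii)} Let $b_i=b_0=0$, and let $\fL v$ be bounded and H\"older continuous in $x$ in $Q_1$, uniformly in $t$. Then $D^2v$ is continuous in $Q_{1/2}$ and is bounded there in terms of these data and $\sup_{Q_1}|v|$.

{\rm (iii)} If $v$ vanishes on the boundary of a bounded open set, then $\sup|v|\le C\|\fL v\|_{L_p}$ in this set (the Aleksandrov--Krylov maximum principle). Non-negative solutions of $\fL v=0$ obey the Harnack inequality and the strong maximum principle.

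{\rm (iv)} Let $g$ be Lipschitz, and let $v=0$ in $Q_1\cap\{x_n\le g\}$. Then a H\"older norm of $v$ in $Q_{1/2}$ is at most $C\big(\sup_{Q_1}|v|+\|\fL v\|_{L_p(Q_1\cap\{x_n>g\})}\big)$.

The constants depend on the coefficients and on $g$ only through the bounds in these assumptions.
\end{prop}

\begin{lem}\label{comp}
Let $\fL_m$ be operators as above, with a common $\nu$. Suppose that their lower-order coefficients and the differences $a^{(m)}_{ij}(x;t)-a^{(m)}_{ij}(0;t)$ tend to zero locally uniformly. Then there are a matrix $A(t)$ satisfying {\rm (\ref{ell})} and a subsequence with the following property. If $v_m\to v$ locally uniformly in an open set and $v_m$ are locally bounded in $W^{2,1}_p$, then $\fL_mv_m\to\cL_Av$ there in the sense of distributions.
\end{lem}

\begin{proof}
Let $A$ be a weak$^*$ limit of $a^{(m)}(0;\cdot)$. Up to terms which tend to zero in $L_{p,\loc}$, the function $\fL_mv_m$ equals $\partial_tv_m-D_iD_j\big(a^{(m)}_{ij}(0;t)v_m\big)$. The product in the brackets converges weakly to $A_{ij}v$.
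\end{proof}

In our applications the rescaled functions $f$ are treated in the same way: $F$ is a weak$^*$ limit of $f^{(m)}(0;\cdot)$.

\begin{lem}\label{norms}
Let $0\le\sigma<1/p$.

{\rm (i)} $\|F\|_{L_p(\cC_r(Y_0))}\le Cr^{\frac{n+2}p-\sigma}\|F\|_{\sigma,\cC_r(Y_0)}$.

{\rm (ii)} The H\"older constant of $h$ in $\cC_{r/2}(Y_0)$ with the exponent $1-\sigma$ is at most $C[h]_{\sigma,\cC_r(Y_0)}$.
\end{lem}

\begin{proof}
(i) The layer $y_n\asymp2^{-j}r$ is covered by $C2^{j(n+1)}$ cylinders $Q_{y_n/2}(Y)$. The integral of $|F|^p$ over each of them is at most $C(2^{-j}r)^{n+2-\sigma p}\|F\|^p_{\sigma,\cC_r(Y_0)}$. The sum over $j$ converges since $\sigma p<1$.

(ii) Let $[h]_{\sigma,\cC_r(Y_0)}=1$. It suffices to consider points $Y$, $Y_1$ at a distance $\rho\le r/100$. If $\rho\le y_n/8$, we compare $h(Y)$ and $h(Y_1)$ with the averages of $h$ over $B_\rho(y)$ at the two times. This gives
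$$|h(Y)-h(Y_1)|\le C\rho\,y_n^{-\sigma}+C\rho^{2-\frac{n+2}p}y_n^{\frac{n+2}p-1-\sigma}\le C\rho^{1-\sigma}.$$
In the general case we first shift both points by $8\rho e_n$. This changes the values of $h$ by at most $\int_0^{8\rho}s^{-\sigma}ds\le C\rho^{1-\sigma}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} J. Andersson, E. Lindgren, H. Shahgholian, Optimal regularity for the parabolic no-sign obstacle problem, arXiv:1210.2849.

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{AC} I. Athanasopoulos, L. A. Caffarelli, A theorem of real analysis and its application to free boundary problems, Comm. Pure Appl. Math. 38 (1985), 499--502.

\bibitem{AK} A. Audrito, T. Kukuljan, Regularity theory for fully nonlinear parabolic obstacle problems, arXiv:2208.14791.

\bibitem{Br} A. Brandt, Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle, Israel J. Math. 7 (1969), 254--262.

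\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{C} L. A. Caffarelli, The regularity of free boundaries in higher dimensions, Acta Math. 139 (1977), 155--184.

\bibitem{CPS} L. Caffarelli, A. Petrosyan, H. Shahgholian, Regularity of a free boundary in parabolic potential theory, J. Amer. Math. Soc. 17 (2004), 827--869.

\bibitem{DH} P. Daskalopoulos, R. Hamilton, Regularity of the free boundary for the porous medium equation, J. Amer. Math. Soc. 11 (1998), 899--965.

\bibitem{DS} D. De Silva, O. Savin, On the parabolic boundary Harnack principle, La Matematica 1 (2022), 1--18.

\bibitem{Ka} K. Kato, New idea for proof of analyticity of solutions to analytic nonlinear elliptic equations, SUT J. Math. 32 (1996), 157--161.

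\bibitem{KiN1} D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{KiN2} D. Kinderlehrer, L. Nirenberg, Analyticity at the boundary of solutions of nonlinear second-order parabolic equations, Comm. Pure Appl. Math. 31 (1978), 283--338.

\bibitem{KN1} V. Kozlov, A. Nazarov, The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients, Math. Nachr. 282 (2009), 1220--1241.

\bibitem{KN2} V. Kozlov, A. Nazarov, The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients in a wedge, arXiv:1112.3031.

\bibitem{Kr1} N. V. Krylov, The heat equation in $L_q((0,T),L_p)$-spaces with weights, SIAM J. Math. Anal. 32 (2001), 1117--1141.

\bibitem{Kr2} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, Comm. Partial Differential Equations 32 (2007), 453--475.

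\bibitem{Kr3} N. V. Krylov, Lectures on Elliptic and Parabolic Equations in Sobolev Spaces, Amer. Math. Soc., 2008.

\bibitem{Ku} T. Kukuljan, Higher order parabolic boundary Harnack inequality in $C^1$ and $C^{k,\alpha}$ domains, arXiv:2104.14955.

\bibitem{Li1} G. M. Lieberman, Intermediate Schauder theory for second order parabolic equations IV. Time irregularity and regularity, Differential Integral Equations 5 (1992), 1219--1236.

\bibitem{Li2} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.

\bibitem{LM} E. Lindgren, R. Monneau, Pointwise regularity of the free boundary for the parabolic obstacle problem, arXiv:1305.7349.

\bibitem{PSU} A. Petrosyan, H. Shahgholian, N. Uraltseva, Regularity of Free Boundaries in Obstacle-Type Problems, Amer. Math. Soc., 2012.

\bibitem{RS} X. Ros-Oton, J. Serra, Boundary regularity for fully nonlinear integro-differential equations, Duke Math. J. 165 (2016), 2079--2154.

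\bibitem{SWYY} I. M. Singer, B. Wong, S.-T. Yau, S. S.-T. Yau, An estimate of the gap of the first two eigenvalues in the Schr\"odinger operator, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 319--333.

\bibitem{TL} C. Torres-Latorre, Parabolic boundary Harnack inequalities with right-hand side, arXiv:2307.06487.

\bibitem{Tr} H. Triebel, Theory of Function Spaces, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
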